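\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[A short proof of the Ara--Pardo theorem]{A short proof of the
Ara--Pardo theorem on graded isomorphisms of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{AP}, Ara and Pardo proved that Hazrat's K-theoretic invariant
determines the Leavitt path algebra of a finite essential graph up to a
twist by a locally inner automorphism of its degree zero component. In
this note we give a short, self-contained proof. Once the components of
degree zero are identified, those of degree one are isomorphic as right
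modules, and conjugation by any such isomorphism is the required twist.
\end{abstract}

\maketitle

\section{Introduction}

The Leavitt path algebra $L(E)$ of a graph $E$, defined in \cite{AA} and
\cite{AMP}, is an algebraic relative of the graph $C^*$-algebra. It is
$\Z$-graded, and Hazrat \cite{Hazrat} conjectured that its graded
isomorphism class is determined by its graded Grothendieck group, viewed
as an ordered $\Z[x,x^{-1}]$-module with order-unit. Ara and Pardo
\cite[Theorem 4.1]{AP} obtained a weak form of this conjecture for finite
graphs $E,F$ without sinks or sources. They showed that the invariants of
$L(E)$ and $L(F)$ agree exactly when $L(F)$ is graded isomorphic to a
twisted algebra $L^g(E)$, where $g$ is a locally inner automorphism of
$L(E)_0$.

Later, Arnone \cite{Arnone} and Va\v{s} \cite{Vas} lifted morphisms of
the invariant to graded homomorphisms, and Brix, Dor-On, Hazrat and Ruiz
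\cite{BDHR} gave a condition under which an isomorphism lifts to an
isomorphism; see \cite{CH} for a survey of the subject. In a recent
preprint, Bilich and Dor-On \cite{BD} disprove Hazrat's conjecture for
finite essential graphs. Thus the twist cannot be removed from the
theorem of Ara and Pardo.

The only proof of that theorem which we have found is the original one.
It converts the hypothesis into a shift equivalence of adjacency
matrices, builds from this an infinite three-dimensional diagram of
groups, and lifts the diagram by an inductive choice of compatible
partitions of sets of paths \cite[Sections 3--5]{AP}. The outcome is a
pair of isomorphisms $\varphi_0,\varphi_1\colon L(E)_0\to L(F)_0$,
constructed together so as to intertwine the corner isomorphisms of the
two algebras, and the twist is $g=\varphi_0^{-1}\varphi_1$.

In this note we show that no such compatibility has to be arranged.
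Identify $L(E)_0$ with $L(F)_0$ by \emph{any} isomorphism inducing the
given map on $K_0$. The right modules $L(E)_1$ and $L(F)_1$ then have the
same class $x[1]$, so they are isomorphic. Each has endomorphism algebra
$L(E)_0$, so an isomorphism between them induces an automorphism $g$ of
$L(E)_0$. A one-line computation shows that $g$ is the twist. Shift
equivalence, Krieger's theorem and the combinatorics of paths are not
needed. The argument does not give the explicit formulas on paths found
in \cite{AP}, but it allows $L(F)$ to be replaced by any strongly graded
algebra with ultramatricial degree zero component.

The tools are classical. The identification in degree zero is Elliott's
theorem \cite{Elliott}. That two invertible bimodules which are
isomorphic on one side differ by an automorphism is a basic fact about
Picard groups, see \cite[Chapter II, \S5]{Bass} and \cite{Frohlich}. The
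same device is applied to the bimodule of a graded Morita equivalence in
\cite[Examples 3.1(2)]{AP} and \cite[Section 3]{BDHR}. On the analytic
side, Bratteli and Kishimoto \cite{BK} study shift equivalence by
comparing automorphisms of one AF algebra which agree on $K_0$. Our
contribution is the observation that the Picard group argument, applied
to the components of degree one, replaces the construction in \cite{AP}.

The note has the following plan. Section \ref{sec:prelim} fixes the
definitions. Section \ref{sec:invariant} describes the invariant and
records two short lemmas on strongly graded algebras. The theorem is
stated and proved in Section \ref{sec:main}. Its proof uses two classical
facts on ultramatricial algebras, Elliott's theorem being one, and we
prove both in Section \ref{sec:lifting}. No result of \cite{AP} is
assumed.

\section{Preliminaries}\label{sec:prelim}

We work over an arbitrary field $K$. Algebras, subalgebras and
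homomorphisms are unital, except for the inclusion of a corner. Modules
are right modules, and gradings are by $\Z$. The set $K_0^+(A)$ consists
of the classes in $K_0(A)$ of the finitely generated projective
$A$-modules. We write $[c]=[cA]$ for an idempotent $c\in A$, and $\phi_*$
for the map induced on $K_0$ by a homomorphism $\phi$, unital or not.

An algebra is \emph{matricial} if it is a finite product of full matrix
algebras over $K$. An algebra $A$ is \emph{ultramatricial} if it is the
union of a chain $A_1\subseteq A_2\subseteq\cdots$ of matricial
subalgebras. In that case the monoid $V(A)$ of isomorphism classes of
finitely generated projective modules is the direct limit of the monoids
$V(A_n)$, each of which is the free commutative monoid on the classes of
minimal idempotents. Hence $K_0(A)$ is generated by the classes of
idempotents of $A$, and $V(A)$ is cancellative. The latter means that,
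for finitely generated projective $A$-modules $P$ and $Q$,
\begin{equation}\label{eq:cancel}
[P]=[Q]\ \text{ in } K_0(A)\quad\Longrightarrow\quad P\cong Q .
\end{equation}
An automorphism $g$ of $A$ is \emph{locally inner} if on each finite
subset of $A$ it agrees with some inner automorphism. Such a $g$ fixes
the class of every idempotent, so $g_*=\id$ when $A$ is ultramatricial.

A \emph{corner isomorphism} of an algebra $A$ is an isomorphism
$\alpha\colon A\to pAp$, where $p=p^2\in A$; we regard it also as a map
$A\to A$. The \emph{fractional skew monoid ring} $A[t_+,t_-;\alpha]$ is
obtained by adjoining to $A$ generators $t_+,t_-$ with the relations
$$t_-t_+=1,\qquad t_+t_-=p,\qquad t_+a=\alpha(a)t_+,\qquad
at_-=t_-\alpha(a)\qquad(a\in A).$$
It is graded, with components $A$, $At_+^n$ and $t_-^nA$ in degrees $0$,
$n$ and $-n$, for $n>0$ \cite[Proposition 1.6]{AGGP}. These rings are
recognized as follows.

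\begin{lem}[{\cite[Lemma 2.4]{AGGP}}]\label{lem:recognize}
Let $S$ be a graded algebra, and let $s_\pm\in S_{\pm1}$ satisfy
$s_-s_+=1$. Then $\beta(a)=s_+as_-$ is a corner isomorphism of $S_0$, and
the identity of $S_0$ extends to a graded isomorphism
$S_0[t_+,t_-;\beta]\to S$.
\end{lem}

\begin{proof}
The map $\beta\colon S_0\to\beta(1)S_0\beta(1)$ is a homomorphism with
inverse $b\mapsto s_-bs_+$. The elements $s_\pm$ satisfy the defining
relations, so $t_\pm\mapsto s_\pm$ extends the identity of $S_0$ to a
graded homomorphism. In degree $n>0$ it is onto because
$y=(ys_-^n)s_+^n$ in the target, and injective because $y=(yt_-^n)t_+^n$
in the source; the factors in parentheses have degree zero. In degree
$-n$, use $y=s_-^n(s_+^ny)$ and $y=t_-^n(t_+^ny)$.
\end{proof}

Let $E=(E^0,E^1,r,s)$ be a finite graph. It is \emph{essential} if every
vertex emits an edge and receives an edge, that is, if it has no sinks
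and no sources. The \emph{Leavitt path algebra} $L(E)$ has as generators
orthogonal idempotents $v\in E^0$ with sum $1$, and elements $e,e^*$ for
$e\in E^1$. Its relations are
$$e=s(e)\,e\,r(e),\qquad e^*=r(e)\,e^*s(e),\qquad
e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*,$$
the last one being imposed when $v$ is not a sink. The grading gives
$v,e,e^*$ the degrees $0,1,-1$.

Suppose that $E$ has no sinks. The elements $\gamma\mu^*$, where
$\gamma,\mu$ are paths of length $n$ with the same range, multiply as
matrix units and span a matricial subalgebra. By the last relation these
subalgebras increase with $n$. Their union is $L(E)_0$, which is
therefore ultramatricial.

If $E$ is essential, fix an arbitrary edge $e_v$ with range $v$ for each
vertex $v$, and put $t_+=\sum_ve_v$ and $t_-=\sum_ve_v^*$. Then
\begin{equation}\label{eq:units}
t_-t_+=1=\sum_{e\in E^1}ee^* .
\end{equation}
By Lemma \ref{lem:recognize}, $L(E)=L(E)_0[t_+,t_-;\alpha]$, where
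$\alpha(a)=t_+at_-$.

\section{Hazrat's invariant for strongly graded algebras}
\label{sec:invariant}

A graded algebra $R$ is \emph{strongly graded} if $R_mR_n=R_{m+n}$ for
all $m,n$ or, equivalently, if $1$ lies in both $R_1R_{-1}$ and
$R_{-1}R_1$. By \eqref{eq:units}, this holds for the Leavitt path algebra
of a finite essential graph.

In a strongly graded algebra, each $R_n$ is a finitely generated
projective $R_0$-module, and multiplication gives isomorphisms
$R_m\otimes_{R_0}R_n\cong R_{m+n}$ \cite{Dade}. So the rule
$x^n[P]=[P\otimes_{R_0}R_n]$ makes $K_0(R_0)$ a $\Z[x,x^{-1}]$-module.
For an idempotent $c\in R_0$ it reads
\begin{equation}\label{eq:action}
x^n[c]=[cR_n].
\end{equation}
\emph{Hazrat's invariant} is the triple
$$\mathcal K(R)=\bigl(K_0(R_0),\,K_0^+(R_0),\,[1]\bigr).$$
An isomorphism of such triples is a $\Z[x,x^{-1}]$-module isomorphism
which carries one positive cone onto the other and preserves $[1]$. This
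is the form of the invariant used in \cite[Theorem 4.1]{AP}; Dade's
theorem \cite{Dade} identifies it with the pointed ordered module
$K_0^{gr}(R)$.

For Leavitt path algebras, the first lemma is \cite[Lemma 3.6]{AP}.

\begin{lem}\label{lem:shift}
Let $R$ be strongly graded with $R_0$ ultramatricial. Suppose that
$t_\pm\in R_{\pm1}$ satisfy $t_-t_+=1$, and put $\alpha(a)=t_+at_-$ for
$a\in R_0$. Then $\alpha_*$ is multiplication by $x^{-1}$ on $K_0(R_0)$.
\end{lem}

\begin{proof}
For an idempotent $c\in R_0$, left multiplication by $t_+$ is an
isomorphism $cR_{-1}\to\alpha(c)R_0$, whose inverse is left
multiplication by $t_-$. Hence $x^{-1}[c]=[\alpha(c)]$ by
\eqref{eq:action}, and the classes $[c]$ generate $K_0(R_0)$.
\end{proof}

The second lemma is a standard piece of Morita theory.

\begin{lem}\label{lem:hom}
Let $R$ be strongly graded and let $n\in\Z$. Every homomorphism of right
$R_0$-modules $h\colon R_1\to R_{n+1}$ is left multiplication by a unique
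element of $R_n$.
\end{lem}

\begin{proof}
Write $1=\sum_i\xi_i\eta_i$ with $\xi_i\in R_1$ and $\eta_i\in R_{-1}$.
For $\xi\in R_1$ we have $\eta_i\xi\in R_0$, so
$h(\xi)=\bigl(\sum_ih(\xi_i)\eta_i\bigr)\xi$. If $zR_1=0$, then
$z=\sum_iz\xi_i\eta_i=0$, which gives uniqueness.
\end{proof}

\section{Graded isomorphisms up to a twist}\label{sec:main}

Let $E$ be a finite essential graph, with $\alpha$ as at the end of
Section \ref{sec:prelim}. If $g$ is an automorphism of $L(E)_0$, then
$g\alpha$ is again a corner isomorphism. Following \cite{AP}, put
$$L^g(E)=L(E)_0[t_+,t_-;g\alpha].$$

\begin{theor}[{Ara and Pardo \cite[Theorem 4.1]{AP}}]\label{thm:main}
For finite essential graphs $E$ and $F$, these two conditions are
equivalent:
\begin{enumerate}
\item $\mathcal K(L(E))\cong\mathcal K(L(F))$.
\item $L^g(E)\cong L(F)$ as graded $K$-algebras, for some locally inner
automorphism $g$ of $L(E)_0$.
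\end{enumerate}
\end{theor}

We will use the following classical result, in which no grading appears
(see \cite{Elliott} and \cite[Lemma 15.23 and Theorem 15.26]{Goodearl}).
Its proof is given in Section \ref{sec:lifting}.

\begin{prop}\label{prop:elliott}
Let $A$ and $B$ be ultramatricial algebras.
\begin{enumerate}
\item[(a)] Every isomorphism of ordered groups
$\Phi\colon K_0(A)\to K_0(B)$ with $\Phi[1]=[1]$ is induced by an algebra
isomorphism $A\to B$.
\item[(b)] Every automorphism $g$ of $A$ with $g_*=\id$ is locally inner.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $R=L(E)$, $S=L(F)$ and $A=R_0$.

$(2)\Rightarrow(1)$. Being graded isomorphic to $S$, the algebra $L^g(E)$
is strongly graded and $\mathcal K(L^g(E))\cong\mathcal K(S)$. Both
$L^g(E)$ and $R$ have degree zero component $A$. By Lemma
\ref{lem:shift}, their actions of $x^{-1}$ on $K_0(A)$ are $g_*\alpha_*$
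and $\alpha_*$. Since $g_*=\id$, we get
$\mathcal K(L^g(E))=\mathcal K(R)$.

$(1)\Rightarrow(2)$. By Proposition \ref{prop:elliott}(a), the given
isomorphism of invariants is induced by an algebra isomorphism
$A\to S_0$. Use it to identify $S_0$ with $A$. Then $R$ and $S$ define
the same action of $x$ on $K_0(A)$, and \eqref{eq:action} gives
$$[R_1]=x[1]=[S_1].$$
By \eqref{eq:cancel}, there is an isomorphism of right $A$-modules
$\theta\colon R_1\to S_1$.

By Lemma \ref{lem:hom} with $n=0$, left multiplication identifies the
algebra $A$ with both $\End_A(R_1)$ and $\End_A(S_1)$. Conjugation by
$\theta$ is thus an automorphism $g$ of $A$, and
$$g(a)\,\theta(\xi)=\theta(a\xi)\qquad(a\in A,\ \xi\in R_1).$$
The same lemma with $n=-1$, applied to the map $S_1\to A$ given by
$\theta(\xi)\mapsto t_-\xi$, yields $s_-\in S_{-1}$ such that
$$s_-\,\theta(\xi)=t_-\xi\qquad(\xi\in R_1).$$
Put $s_+=\theta(t_+)$. Then $s_-s_+=t_-t_+=1$. For $a\in A$ and
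$\xi\in R_1$ the element $at_-\xi$ lies in $A$, so
$$s_+as_-\,\theta(\xi)=\theta(t_+)\,(at_-\xi)=\theta(t_+at_-\xi)
=g(\alpha(a))\,\theta(\xi).$$
By the uniqueness in Lemma \ref{lem:hom}, $s_+as_-=g(\alpha(a))$. Lemma
\ref{lem:recognize} now gives a graded isomorphism from
$L^g(E)=A[t_+,t_-;g\alpha]$ onto $S$.

Finally, Lemma \ref{lem:shift}, applied to $S$ and to $R$, shows that
$g_*\alpha_*$ and $\alpha_*$ are both multiplication by $x^{-1}$. Hence
$g_*=\id$, and $g$ is locally inner by Proposition
\ref{prop:elliott}(b).
\end{proof}

The isomorphism just constructed induces the given isomorphism of
invariants. Moreover the graph $F$ played no role, so the proof also
tells us which algebras occur as twists.

\begin{corol}
Let $E$ be a finite essential graph. A graded algebra $S$ is graded
isomorphic to $L^g(E)$ for some locally inner $g$ if and only if $S$ is
strongly graded, $S_0$ is ultramatricial and
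$\mathcal K(S)\cong\mathcal K(L(E))$.
\end{corol}

\begin{proof}
The proof of the theorem uses only that $S$ is strongly graded with $S_0$
ultramatricial. It remains to check that every $L^g(E)$ is strongly
graded. Put $A=L(E)_0$ and $p=\alpha(1)$. Then $A=L(E)_1L(E)_{-1}=ApA$,
so $L^g(E)_1L^g(E)_{-1}=Ag(p)A=A$. Also $1=t_-t_+$ lies in
$L^g(E)_{-1}L^g(E)_1$.
\end{proof}

\begin{rema}
By Lemma \ref{lem:hom}, two choices of $\theta$ differ by left
multiplication by a unit of $A$. So the identification of $S_0$ with $A$
determines the class of $g$ modulo inner automorphisms. If $g$ is
conjugation by a unit $u$, then Lemma \ref{lem:recognize}, applied to
$ut_+$ and $t_-u^{-1}$, shows that $L^g(E)$ is graded isomorphic to
$L(E)$. For the graphs of \cite{BD}, therefore, no identification makes
$g$ inner.
\end{rema}

\section{Lifting in degree zero}\label{sec:lifting}

To keep the note self-contained, we prove Proposition \ref{prop:elliott}
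by the usual back-and-forth argument; compare
\cite[Chapter 15]{Goodearl}.

\begin{lem}\label{lem:matricial}
Let $C$ be a matricial algebra and $B$ an ultramatricial algebra.
\begin{enumerate}
\item[(a)] Every order-preserving homomorphism $f\colon K_0(C)\to K_0(B)$
with $f[1]=[1]$ is induced by a homomorphism $C\to B$.
\item[(b)] Two homomorphisms $\phi,\psi\colon C\to B$ with
$\phi_*=\psi_*$ are conjugate by a unit of $B$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C=\prod_kM_{n_k}(K)$, with matrix units $c^k_{ij}$.

(a) Choose finitely generated projective $B$-modules $P_k$ with
$[P_k]=f[c^k_{11}]$. The module $P=\bigoplus_kP_k^{n_k}$ has class
$f[1]=[1]$, so $P\cong B$ by \eqref{eq:cancel}. The actions of the
algebras $M_{n_k}(K)$ on the columns $P_k^{n_k}$ give a homomorphism
$\phi\colon C\to\End_B(P)\cong B$ with $\phi(c^k_{11})B\cong P_k$. Thus
$\phi_*=f$.

(b) By \eqref{eq:cancel}, $\phi(c^k_{11})B\cong\psi(c^k_{11})B$. So there
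are $y_k,z_k\in B$ with $y_kz_k=\psi(c^k_{11})$ and
$z_ky_k=\phi(c^k_{11})$. The elements
$$u=\sum_{k,i}\psi(c^k_{i1})\,y_k\,\phi(c^k_{1i}),\qquad
u'=\sum_{k,i}\phi(c^k_{i1})\,z_k\,\psi(c^k_{1i})$$
satisfy $uu'=u'u=1$, and
$u\,\phi(c^k_{ij})=\psi(c^k_{i1})\,y_k\,\phi(c^k_{1j})
=\psi(c^k_{ij})\,u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elliott}]
Write $A=\bigcup_nA_n$ and $B=\bigcup_nB_n$ as increasing unions of
matricial subalgebras.

(a) Call an isomorphism $\phi\colon C\to D$ between matricial subalgebras
$C\subseteq A$ and $D\subseteq B$ \emph{compatible} if
$[\phi(c)]=\Phi[c]$ in $K_0(B)$ for every idempotent $c\in C$. The
isomorphism $K1\to K1$ is compatible.

Given a compatible $\phi\colon C\to D$, take any $m$ with
$C\subseteq A_m$. Lemma \ref{lem:matricial}(a) gives a homomorphism
$\phi'\colon A_m\to B$ with $[\phi'(c)]=\Phi[c]$ for all idempotents
$c\in A_m$. By Lemma \ref{lem:matricial}(b) we may conjugate $\phi'$ so
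that it extends $\phi$. The kernel of $\phi'$ is generated by an
idempotent $c$, and $\Phi[c]=0$ forces $c=0$ by \eqref{eq:cancel}. So
$\phi'$ is a compatible isomorphism onto its image.

The same argument applies to $\phi^{-1}$ and $\Phi^{-1}$. Enlarging the
domain and the range in turn, we obtain compatible isomorphisms
$\phi_1,\phi_2,\dots$, each extending the previous one, such that the
domain of $\phi_n$ contains $A_n$ and its range contains $B_n$. Their
union is an isomorphism $A\to B$ inducing $\Phi$.

(b) Any finite subset of $A$ lies in some $A_n$. Apply Lemma
\ref{lem:matricial}(b) to the inclusion $A_n\to A$ and the restriction of
$g$ to $A_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} G. Abrams and G. Aranda Pino, \emph{The Leavitt path algebra
of a graph}, J. Algebra \textbf{293} (2005), 319--334.

\bibitem{AGGP} P. Ara, M. A. Gonz\'alez-Barroso, K. R. Goodearl and
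E. Pardo, \emph{Fractional skew monoid rings}, J. Algebra \textbf{278}
(2004), 104--126.

\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable
$K$-theory for graph algebras}, Algebr. Represent. Theory \textbf{10}
(2007), 157--178.

\bibitem{AP} P. Ara and E. Pardo, \emph{Towards a K-theoretic
characterization of graded isomorphisms between Leavitt path algebras},
J. K-Theory \textbf{14} (2014), 203--245; arXiv:1210.3127.

\bibitem{Arnone} G. Arnone, \emph{Lifting morphisms between graded
Grothendieck groups of Leavitt path algebras}, J. Algebra \textbf{631}
(2023), 804--829.

\bibitem{Bass} H. Bass, \emph{Algebraic $K$-theory}, Benjamin, New York,
1968.

\bibitem{BD} B. Bilich and A. Dor-On, \emph{Graded classification of
Leavitt path algebras in terms of strong shift equivalence}, preprint
(2026), arXiv:2609.11834.

\bibitem{BK} O. Bratteli and A. Kishimoto, \emph{Trace scaling
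automorphisms of certain stable AF algebras II}, Q. J. Math. \textbf{51}
(2000), 131--154.

\bibitem{BDHR} K. A. Brix, A. Dor-On, R. Hazrat and E. Ruiz, \emph{Unital
aligned shift equivalence and the graded classification conjecture for
Leavitt path algebras}, arXiv:2409.03950.

\bibitem{CH} G. Corti\~nas and R. Hazrat, \emph{Classification
conjectures for Leavitt path algebras}, arXiv:2401.04262.

\bibitem{Dade} E. C. Dade, \emph{Group-graded rings and modules},
Math. Z. \textbf{174} (1980), 241--262.

\bibitem{Elliott} G. A. Elliott, \emph{On the classification of inductive
limits of sequences of semisimple finite-dimensional algebras},
J. Algebra \textbf{38} (1976), 29--44.

\bibitem{Frohlich} A. Fr\"ohlich, \emph{The Picard group of
noncommutative rings, in particular of orders}, Trans. Amer. Math. Soc.
\textbf{180} (1973), 1--45.

\bibitem{Goodearl} K. R. Goodearl, \emph{Von Neumann regular rings},
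second edition, Krieger, Malabar, FL, 1991.

\bibitem{Hazrat} R. Hazrat, \emph{The graded Grothendieck group and the
classification of Leavitt path algebras}, Math. Ann. \textbf{355} (2013),
273--325.

\bibitem{Vas} L. Va\v{s}, \emph{The functor $K_0^{\mathrm{gr}}$ is full
and only weakly faithful}, Algebr. Represent. Theory \textbf{26} (2023),
2877--2890.

\end{thebibliography}

\end{document}
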